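\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathcal P}
\newcommand{\XX}{\mathcal X}
\newcommand{\MM}{\mathcal M}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ltwo}{\operatorname{L}_2}
\newcommand{\Sz}{\operatorname{Sz}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[Invariant $\PP$-subgroups of $K$-groups]
{A short proof of Flavell's theorem on invariant $\PP$-subgroups of $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP$ be a property of finite groups that passes to subgroups, quotients
and extensions. Flavell proved that if an elementary abelian group $A$ acts
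coprimely on a finite $K$-group $G$, then the $AC_G(A)$-invariant
$\PP$-subgroups of $G$ generate a $\PP$-group. We give a short proof, in which
the main part of the original argument is replaced by one elementary lemma.
The proof applies to every group $A$ of prime exponent.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the central result of Flavell's paper \cite{II}, its
Theorem~5.2. An elementary abelian group $A$ acts coprimely on a $K$-group $G$,
and $\PP$ is a property that passes to subgroups, quotients and extensions.
The theorem asserts that one $AC_G(A)$-invariant $\PP$-subgroup of $G$
contains all the others. Its origin is a lemma of McBride
\cite[Lemma~3.1]{McB} on solvable subgroups. Flavell applies it in
\cite[\S9]{II} to reprove a theorem of Gorenstein and Lyons \cite{GL}, and in
\cite{SF} to reprove the Nonsolvable Signalizer Functor Theorem.

The only earlier proof known to us is that of \cite{II}. It considers a minimal
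$A$-invariant normal subgroup $N$ of a minimal counterexample, and nearly all
of the work arises when $N$ is nonabelian. That case takes five lemmas
\cite[4.1, 4.2, 5.4--5.6]{II}, the last of which is a second minimal
counterexample argument, with induction on $|A|$. It also draws on
\cite[Theorem~4.4]{I} and on the theory of overdiagonal and underdiagonal
subgroups in \cite[\S6]{I}.

In \S\ref{p} all of this is replaced by Lemma~\ref{key}, which involves no
operator group, no induction and no $K$-group hypothesis. The idea is to
consider, in each simple factor of $N$, the maximal subgroup that contains the
projection of $C_N(A)$. These maximal subgroups turn out to be permuted by $G$,
so they cannot exist. Since $A$ is not required to be abelian, the theorem
follows for all $A$ of prime exponent. An example shows that it fails for cyclic
groups of order $r^2$, where $r\geq5$ is prime.

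The opening reduction and the treatment of abelian $N$ are Flavell's.
Projections onto the factors of $N$, and the inclusion
$[C_N(A),X]\leq X\cap N$ for an invariant subgroup $X$, also occur in his proof.
No result of \cite{II} is assumed. The classical facts about simple groups
that we need, versions of which underlie the original proof as well, are stated
in \S\ref{prel}.

\section{Preliminaries}\label{prel}

Groups are finite unless we say otherwise. A \emph{$K$-group} is a group in
which each simple section is cyclic, alternating, of Lie type or sporadic.

Let $N$ be a direct product of nonabelian simple groups. We write $\comp(N)$
for the set of its simple factors. For $Y\leq N$ and $L\in\comp(N)$, we write
\[
    Y_L
\]
for the image of $Y$ under the projection $N\longrightarrow L$. Any automorphism
$g$ of $N$ permutes $\comp(N)$ and satisfies $(Y_L)^g=(Y^g)_{L^g}$.

\begin{Theorem}\label{known}
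Let $L$ be a nonabelian simple $K$-group and $r$ a prime not dividing $|L|$.
\begin{enumerate}
\item[(a)] Every $r$-subgroup of $\Aut(L)$ is cyclic.

\item[(b)] Let $R\leq\Aut(L)$ have order $r$ and put $C=C_L(R)$. Then $C$ is a
maximal subgroup of $L$, unless
\[
    L\cong\Ltwo(2^r),\ C\cong 3{:}2
    \qquad\text{or}\qquad
    L\cong\Sz(2^r),\ C\cong 5{:}4.
\]

\item[(c)] Let $q=2^r$ and $L\cong\Ltwo(q)$ or $\Sz(q)$. Then each maximal
subgroup of $L$ has order dividing $q^2(q-1)$ or has a cyclic normal subgroup
of index $2$ or $4$.
\end{enumerate}
\end{Theorem}

\noindent Part (a) is \cite[Theorem~7.1.2]{GLS}, which also shows that in (b)
the group $L$ is of Lie type and $R$ is generated by a field automorphism.
Part (b) is then the maximality of subfield subgroups, due to Burgoyne, Griess
and Lyons \cite{BGL}; for the types $\Ltwo$, $\operatorname{U}_3$ and $\Sz$,
where $C$ may be solvable, see also \cite[Tables~8.1, 8.5, 8.16]{BHR}.
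Part (c) is read from the subgroup lists of Dickson \cite[II.8.27]{H} and
Suzuki \cite[Theorem~9]{Suz}. Compare \cite[Theorem~4.1]{I}.

\begin{Lemma}\label{unique}
Let $r$ be a prime and $A$ a group of exponent dividing $r$. Suppose $A$ acts
coprimely on a $K$-group $N$ that is a direct product of nonabelian simple
groups. Put $D=C_N(A)$ and let $L\in\comp(N)$. Then $D_L$ lies in at most one
maximal subgroup of $L$.
\end{Lemma}

\begin{proof}
Put $B=N_A(L)$ and $C=C_L(B)$. If $c\in C$ then the distinct $A$-conjugates of
$c$ lie in distinct factors of $N$. Their product is therefore an element of $D$
that projects to $c$. Thus $C\leq D_L$, as in \cite[Lemma~3.6]{I}, and it is
enough to show that $C$ lies in at most one maximal subgroup of $L$.

This is clear if $C=L$. Otherwise $B$ induces a group of order $r$ on $L$, by
Theorem~\ref{known}(a), and only the two exceptions in Theorem~\ref{known}(b)
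need attention. Let $p=3$ in the first and $p=5$ in the second. Since $r$ is
odd, $p$ does not divide $2^r-1$. Let $M$ be a maximal subgroup of $L$ containing
$C$. By Theorem~\ref{known}(c), $O_p(C)$ lies in a cyclic normal subgroup of
$M$. Hence $1\neq O_p(C)\unlhd M$, and so $M=N_L(O_p(C))$.
\end{proof}

The next lemma is the abelian case of the argument in \cite[\S5]{II}.

\begin{Lemma}\label{abelian}
Let $A$ act coprimely on $G$ and suppose $G$ has an abelian normal Sylow
$p$-subgroup $N\neq1$. Then the $AC_G(A)$-invariant $p'$-subgroups of $G$
generate a $p'$-group.
\end{Lemma}

\begin{proof}
The subgroup $N$ is also a normal Sylow subgroup of the semidirect product $GA$.
By the Schur--Zassenhaus Theorem \cite[3.3.1]{KS} it has a complement $U$ in
$GA$. If $Y$ is a $p'$-subgroup of $GA$ then $Y$ and $U\cap YN$ are complements
to $N$ in $YN$, so the same theorem gives $Y\leq U^n$ for some $n\in N$.
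In particular we may choose $U$ to contain $A$.

Let $X$ be an $AC_G(A)$-invariant $p'$-subgroup of $G$ and take $n\in N$ with
$XA\leq U^n$. Both $A$ and $A^n$ lie in $U^n$, so $[A,n]\leq U^n\cap N=1$.
Thus $n\in C_G(A)$ and $X=X^{n^{-1}}\leq U$.
\end{proof}

\section{$\PP$-subgroups}\label{p}

In this section $\PP$ is a group theoretic property that holds for the trivial
group and passes to subgroups, quotients and extensions.

\begin{Definition}
When $A$ acts on $G$, we denote by $O_\PP(G;A)$ the subgroup generated by all
$AC_G(A)$-invariant $\PP$-subgroups of $G$.
\end{Definition}

\begin{Theorem}\label{main}
Let $r$ be a prime and $A$ a group of exponent dividing $r$. If $A$ acts
coprimely on the $K$-group $G$, then $O_\PP(G;A)$ has the property $\PP$.
\end{Theorem}

\noindent For elementary abelian $A$ this is \cite[Theorem~5.2]{II}. Before
giving the proof we record the consequence for signalizer functors
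\cite[Corollary~5.3]{II}, with the deduction given in \cite{SF}.

\begin{Corollary}
Let $A$ be an elementary abelian $r$-group acting on a possibly infinite group
$G$, and let $\theta$ be an $A$-signalizer functor on $G$ whose values are
$K$-groups. Then $\theta_\PP(a)=O_\PP(\theta(a);A)$ defines an $A$-signalizer
functor.
\end{Corollary}

\begin{proof}
By definition, $\theta(a)$ is a finite $A$-invariant $r'$-subgroup of $C_G(a)$
and $\theta(a)\cap C_G(b)\leq\theta(b)$ for all $a,b\in A^\#$. Hence
$C=C_{\theta(a)}(A)$ does not depend on $a$. By Theorem~\ref{main},
$\theta_\PP(a)\cap C_G(b)$ is a $\PP$-subgroup of $\theta(b)$. It is
$AC$-invariant, so it lies in $\theta_\PP(b)$.
\end{proof}

The proof of the theorem rests on the following lemma, which holds in any
finite group.

\begin{Lemma}\label{key}
Let $N\neq1$ be a normal subgroup of $G$ that is a direct product of nonabelian
simple groups, and let $D\leq N$. Suppose that:
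\begin{enumerate}
\item[(i)] for each $L\in\comp(N)$, at most one maximal subgroup of $L$
contains $D_L$;
\item[(ii)] $G$ is generated by a set $\XX$ of subgroups, each normalized
by $D$.
\end{enumerate}
Then $(X\cap N)_L=L$ for some $X\in\XX$ and $L\in\comp(N)$.
\end{Lemma}

\begin{proof}
Suppose that $(X\cap N)_L\neq L$ for all $X$ and $L$. Let $X\in\XX$ and put
\[
    H=(X\cap N)D.
\]
Since $[D,X]\leq X\cap N$, this is an $X$-invariant subgroup of $N$, and
$X\cap N\unlhd H$. For each $L\in\comp(N)$ we have
$(X\cap N)_L\unlhd H_L=(X\cap N)_LD_L$. As $L$ is simple,
\begin{equation}\tag{$*$}
    H_L=L \quad\text{implies}\quad (X\cap N)_L=1 \ \text{ and }\ D_L=L.
\end{equation}

Define
\[
    \MM=\bigcup_{L\in\comp(N)}
    \{\,M \mid M \text{ is a maximal subgroup of } L \text{ and } D_L\leq M\,\}.
\]
The members of $\MM$ are nontrivial, so by (i) each factor of $N$ contains at
most one of them. Suppose that the factor $L$ contains $M\in\MM$. Then
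$D_L\neq L$, so $H_L\neq L$ by $(*)$. As $D_L\leq H_L$, it follows from (i) that
$H_L\leq M$. Hence, for all $x\in X$,
\[
    D_{L^x}\leq H_{L^x}=(H_L)^x\leq M^x,
\]
and so $M^x\in\MM$. Thus every $X\in\XX$ permutes $\MM$, and by (ii) so does
$G$. Since $M$ is the only member of $\MM$ in $L$, we obtain $M\unlhd L$, which
is impossible because $L$ is simple.

Therefore $\MM$ is empty, which means that $D_L=L$ for every $L$. Now $(*)$
gives $[D,X]\leq X\cap N=1$ for every $X\in\XX$. By (ii), $D$ is central in $G$.
Then $D\leq Z(N)=1$, contrary to $D_L=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a counterexample with $|G|$ least, and let $\XX$ be the set of
$AC_G(A)$-invariant $\PP$-subgroups of $G$. The subgroup
$G_0=\langle\XX\rangle$ is $A$-invariant and $G_0=O_\PP(G_0;A)$, so
$G=\langle\XX\rangle$ by minimality. Thus $G$ is not a $\PP$-group.

Choose $N$ minimal among the nontrivial $A$-invariant normal subgroups of $G$.
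Since the action is coprime, $C_{G/N}(A)=C_G(A)N/N$; see \cite[8.2.2]{KS}. So the
images of the members of $\XX$ are $AC_{G/N}(A)$-invariant $\PP$-subgroups that
generate $G/N$. By minimality $G/N$ is a $\PP$-group, and therefore $N$ is not.
Being characteristically simple, $N$ is a direct product of copies of a simple
group $S$. The closure properties of $\PP$ show that
\[
    \text{no $\PP$-group has a section isomorphic to $S$.}
\]

If $S$ has prime order $p$, then $G/N$ and all members of $\XX$ are $p'$-groups.
By Lemma~\ref{abelian}, so is $G=\langle\XX\rangle$. This is absurd since $p$
divides $|N|$.

If $S$ is nonabelian, then Lemma~\ref{unique} allows us to apply
Lemma~\ref{key} with $D=C_N(A)$. It shows that some member of $\XX$ has a
section isomorphic to $S$, again a contradiction.
\end{proof}

\begin{Remark}
In \cite[Theorem~4.1(d)]{I} the result of \cite{BGL} is recorded in a weaker
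form: outside the two exceptions, $C$ is maximal among the proper $R$-invariant
subgroups of $L$. This form would serve equally well. In our application of
Lemma~\ref{key} the group $H_L$ is $N_A(L)$-invariant. So if $S$ is not one of
the exceptions, then $H_L\neq L$ forces $H_L=D_L\neq1$, and the same proof runs
with $\MM=\{\,D_L\mid D_L\neq L\,\}$.
\end{Remark}

The exponent of $A$ was used only to see that $N_A(L)$ induces a group of order
$1$ or $r$ on $L$. Some restriction of this kind is necessary.

\begin{Example}
Let $r\geq5$ be prime, $q=2^{r^2}$ and $G=\Ltwo(q)$. Let $A$ be the group of
field automorphisms, which is cyclic of order $r^2$. The action is coprime since
$|G|=q(q^2-1)\equiv6\pmod r$. Put
\[
    C=C_G(A)=\Ltwo(2),\qquad X=\Ltwo(2^r),\qquad Y=N_G(O_3(C)).
\]
Then $X$ and $Y$ are proper $A$-invariant subgroups containing $C$, so they are
$AC$-invariant. By Dickson's list, $Y$ is a maximal subgroup of $G$, dihedral of
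order $2(q+1)$. As $X$ is nonsolvable, $G=\langle X,Y\rangle$. Let $\PP$ be the
property ``has no section isomorphic to $G$'', which passes to subgroups,
quotients and extensions because $G$ is simple. Then $O_\PP(G;A)=G$ is not a
$\PP$-group.
\end{Example}

\end{document}
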